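\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\R{\mathbb R}
\def\tb{\operatorname{tb}}
\def\TB{\operatorname{TB}}
\def\SL{\operatorname{SL}}
\def\lk{\operatorname{lk}}

\title[Hardness of quasipositivity]{Quasipositivity, the maximal Thurston--Bennequin number and the arc index of a knot are NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that it is NP-hard to decide from a diagram whether a knot is quasipositive, whether it is strongly quasipositive, and whether it bounds a Lagrangian disc. Computing its maximal Thurston--Bennequin number or its arc index is NP-hard too. The proof passes from the knot to a link, and reads a Hamiltonian path from the Thurston--Bennequin numbers of the components.
\end{abstract}

\maketitle

\section{Introduction and description of results}

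We study the difficulty of putting a knot into its best position with respect to the standard contact structure $\xi$ on $S^3$. Our method comes from Birman and Menasco's proof \cite{BM} that some knot types are not transversally simple.

All links are oriented. A link $\Lambda$ is \emph{Legendrian} if it is tangent to $\xi$. Its \emph{Thurston--Bennequin number} is its linking number with a copy pushed off transversally to $\xi$. In terms of the components $\Lambda_i$,
\begin{equation}\label{eq:tb}
\tb(\Lambda)=\sum_i\tb(\Lambda_i)+2\sum_{i<j}\lk(\Lambda_i,\Lambda_j).
\end{equation}
Let $\TB(L)$ be the maximum of $\tb$ over the Legendrian representatives of a link type $L$. For a knot type $K$, let $\SL(K)$ be the maximum of $\tb+|r|$, where $r$ is the rotation number. This is the \emph{maximal self-linking number}. It is also the largest value of the exponent sum minus the number of strands, over all closed braids representing $K$. Bennequin's inequality \cite{Be} gives $\TB(K)\le\SL(K)\le 2g(K)-1$. In particular, every Legendrian unknot has $\tb\le-1$.

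The \emph{arc index} $\alpha(K)$ is the least size of a grid diagram of $K$. A knot is \emph{quasipositive} if it is the closure of a product of conjugates of the positive Artin generators. By Rudolph \cite{Ru1} and Boileau and Orevkov \cite{BO}, these are exactly the knots in which complex curves meet $S^3\subset\mathbb C^2$ transversally. A knot is \emph{strongly quasipositive} if the conjugates can be taken to be embedded positive bands. It is \emph{fillable} if some Legendrian representative bounds an orientable exact Lagrangian surface in the $4$-ball.

Algorithms for these notions are fairly recent. Dynnikov and Prasolov \cite{DP} proved that a minimal grid diagram maximizes $\tb$. This makes $\TB$ computable, and it gives
\begin{equation}\label{eq:arc}
\alpha(K)=-\TB(K)-\TB(\overline K),
\end{equation}
where $\overline K$ is the mirror image. Kegel and Ren \cite{KR} showed that strong quasipositivity is decidable, and reduced the quasipositivity problem for links to the one for braids. Iida and Suzuki \cite{IS} showed that $K$ is strongly quasipositive exactly when $\SL(K)=2g(K)-1$.

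Can any of these questions be answered efficiently? We know of no earlier hardness result for them, even for links. The Jones polynomial is hard to compute \cite{JVW}, and so is the genus of a knot in a general $3$-manifold \cite{AHT}. In $S^3$, NP-hardness is known for sublink problems, the unlinking number, the $4$-ball Euler characteristic and the crossing number \cite{La1,MRST,KT,MSS}. Those reductions use links with arbitrarily many components.

We show that the answer is no, unless P${}={}$NP, and that this is already so for knots. Computing $\TB$ is NP-hard (Theorem~\ref{thm:tb}). Recognizing strongly quasipositive, quasipositive or fillable knots is NP-hard, even in genus one. The last two problems remain hard for ribbon knots (Theorem~\ref{thm:qp}). Computing $\alpha$ is NP-hard, and it is NP-hard even to estimate $\TB$ or $\alpha$ from a $c$-crossing diagram with additive error $c^{1-\epsilon}$ (Theorem~\ref{thm:arc}).

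The idea that we take from \cite{BM} is a detour through links. Birman and Menasco show that a transversal isotopy between their knots would have to respect certain blocks. They change the braids in the blocks to obtain a two-component link. Its components have self-linking numbers $(-1,-3)$ in one position and $(-3,-1)$ in the other. Thus the distribution of a classical invariant among the components records a choice which the total forgets. We build a link for which the choices are the cyclic orders on the vertices of a graph. We then build a knot which turns into this link when the contents of some blocks are changed. In \cite{BM} the blocks come from the Markov Theorem Without Stabilization. Ours come from small trefoils tied in bands, which force blocks to appear in every Legendrian representative.

Section~\ref{sec:blocks} develops the tools. Its main result, Theorem~\ref{thm:fusion}, carries $\TB$ from a link to a knot. Section~\ref{sec:hard} constructs the examples, proves the hardness theorems, and ends with some questions.

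\section{Blocks in Legendrian links}\label{sec:blocks}

In Section~\ref{sub:back} we state the results that we quote. In Section~\ref{sub:pinch} we find blocks and change their contents, which leads to Theorem~\ref{thm:fusion} in Section~\ref{sub:fusion}. Section~\ref{sub:double} concerns satellites, and is needed only for Theorems~\ref{thm:qp} and~\ref{thm:arc}.

\subsection{Standard neighborhoods and cyclic orders}\label{sub:back}

Let $J=S^1\times\R^2$, with coordinates $(x,y,z)$ and contact structure $\ker(dz-y\,dx)$. The \emph{front} of a Legendrian curve is its projection to the $(x,z)$-coordinates. A \emph{standard neighborhood} of a Legendrian knot $\Lambda$ is a contact embedding of $S^1\times D^2\subset J$ which takes the core to $\Lambda$. It takes the product framing to the framing $\tb(\Lambda)$.

A Legendrian link in $J$ can be shrunk towards the core by the maps $(x,sy,sz)$, and then placed in a standard neighborhood of $\Lambda$. The result is a \emph{Legendrian satellite} of $\Lambda$. It is well defined up to Legendrian isotopy near $\Lambda$ \cite{NT}. The satellite given by $p$ circles $\{y=0,\ z=\text{const}\}$, oriented alike, is the \emph{$p$-copy}. We write $U$ for the Legendrian unknot with $\tb=-1$.

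We use the following facts from convex surface theory \cite{Gi,Ho,EH1}. Let $F\subset S^3$ be a torus containing a Legendrian curve $c$, or a disc with Legendrian boundary $c$. Suppose that $\xi$ twists $-k<0$ times along $c$ relative to $F$.
\begin{itemize}
\item A perturbation fixing $c$ makes $F$ convex. It is $C^0$-small near $c$ and $C^\infty$-small elsewhere. The dividing set then meets $c$ in $2k$ points, and has no contractible closed component.
\item On a convex torus, an essential curve which meets the dividing set transversally in $2l\ge0$ points can be made Legendrian, with twisting $-l$, by a small isotopy.
\item If a solid torus has convex boundary with two dividing curves, each meeting a meridian once, then a small isotopy makes it a standard neighborhood.
\end{itemize}

We also need three results about particular link types.
\begin{enumerate}
\item[(A)] (Mishachev \cite{Mi}; Dalton, Etnyre and Traynor \cite[Theorems 1.1 and 1.2]{DET}.) A Legendrian $(p,-p)$ torus link whose components all have $\tb=-1$ is Legendrian isotopic to the $p$-copy of $U$. A permutation of the components of the $p$-copy is realized by a Legendrian isotopy if and only if it preserves their cyclic order.
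\item[(B)] (Etnyre and Honda \cite[Theorem 1.2]{EH3}.) The left-handed trefoil is \emph{uniformly thick}. That is, every solid torus in this knot type can be enlarged, by adding a collar, to a standard neighborhood of a Legendrian trefoil with maximal $\tb=-6$.
\item[(C)] (Etnyre and Honda \cite{EH2}; Torisu \cite{To}.) The invariant $\TB+1$ is additive under connected sum of knots.
\end{enumerate}
By (A), the components of a Legendrian $(p,-p)$ torus link which all have $\tb=-1$ carry a \emph{cyclic order}. It is a Legendrian isotopy invariant, and it restricts to the cyclic order of any sublink.

\begin{lemma}\label{lem:torus}
\begin{enumerate}
\item If the boundary of a solid torus $N\subset S^3$ contains a Legendrian meridian with $\tb=-1$, then a small isotopy makes $N$ a standard neighborhood.
\item If $E\subset S^3$ is the exterior of a left-handed trefoil, then some torus in $E$ parallel to $\partial E$ contains a Legendrian meridian with $\tb=-1$.
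\end{enumerate}
\end{lemma}

\begin{proof}
(1) The torus $\partial N$ gives the meridian its Seifert framing. So $\partial N$ can be made convex, with a dividing set that meets the meridian twice. The dividing curves are essential and even in number. They are not meridians, since otherwise we could realize an unknot with $\tb=0$. Hence there are two of them, each meeting the meridian once.

(2) Apply (B) to the complement of $E$. On the boundary of the standard neighborhood, realize a meridian which meets the dividing set twice.
\end{proof}

\begin{lemma}\label{lem:adjacent}
Let $V_1,\dots,V_p$ form a Legendrian $(p,-p)$ torus link, with $\tb(V_i)=-1$ for all $i$. Let $N$ be an unknotted solid torus. Suppose that $V_u$ and $V_v$ are cores of $N$, and that every other component is a core of the complementary solid torus $N'$. If $\partial N$ contains a Legendrian meridian of $N$ with $\tb=-1$, then $V_u$ and $V_v$ are adjacent in the cyclic order.
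\end{lemma}

\begin{proof}
By Lemma~\ref{lem:torus}(1) we may take $N$ to be a standard neighborhood of an unknot with $\tb=-k$, where $k\ge1$. Re-embedding $N$ as a standard neighborhood of $U$ turns $V_u$ into an unknot with $\tb=k-2$. Hence $k=1$. The two dividing curves on $\partial N$ therefore have slope $-1$. So, after a small isotopy, $N'$ is a standard neighborhood of an unknot $V'$ with $\tb=-1$.

Orient $V'$ so that it has linking number $-1$ with $V_u$ and $V_v$. By (A) with $p=2$, the ordered links $(V_u,V')$ and $(V_v,V')$ are Legendrian isotopic. Any two other components $V_a,V_b$ lie in $N'$, so they form a Legendrian satellite of $V'$. It follows that $(V_u,V_a,V_b)$ and $(V_v,V_a,V_b)$ are Legendrian isotopic as ordered links.

If $V_u$ and $V_v$ were not adjacent, we could choose $a,b$ so that $V_u,V_a,V_v,V_b$ occur in this cyclic order. The two triples would then have opposite cyclic orders, contradicting (A).
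\end{proof}

\subsection{Finding blocks and changing their contents}\label{sub:pinch}

A \emph{block} for a Legendrian link $\Lambda$ is an open set with coordinates $(x,y,z)$, where $x$ and $z$ range over open intervals and $y$ ranges over $\R$. We require that $\xi=\ker(dz-y\,dx)$ there, and that $\Lambda$ meets the block in two arcs whose fronts are disjoint graphs over the $x$-interval. Since $y$ is unrestricted, any front drawn in the $(x,z)$-rectangle lifts to the block.

Suppose that the two arcs are oppositely oriented. To \emph{pinch} $\Lambda$ is to delete the middle of both fronts, and to join the loose ends on each side by a cusp. This adds two cusps and no crossings, so it lowers $\tb$ by $1$.

The smooth counterpart is the following. Let a disc $D$ meet a link transversally in two points of opposite sign. To \emph{cut} the link along $D$ is to delete the two short arcs through $D$, and to join the loose ends on each side by an arc parallel to $D$. Any two arcs in $D$ between the two points are isotopic, so the resulting link type is well defined.

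\begin{lemma}\label{lem:block}
Let $D$ be a disc which meets a Legendrian link $\Lambda$ transversally in two interior points of opposite sign. Suppose that $\partial D$ is Legendrian with $\tb=-1$. Then cutting $\Lambda$ along $D$ can be realized by a Legendrian isotopy followed by a pinch, both supported in a given neighborhood of $D$.
\end{lemma}

\begin{proof}
Make $D$ convex. Its dividing set $\Gamma$ is a single arc. On a neighborhood $(-\epsilon,\epsilon)\times D$ we have $\xi=\ker(u\,dx+\beta)$, where $u$ is a function on $D$ with zero set $\Gamma$, and $\beta$ is a $1$-form on $D$. The contact condition says that $\omega=u\,d\beta+\beta\wedge du$ is an area form.

Define $Y$ by $\iota_Y\omega=\beta$, and put $Z=uY$. These vector fields are tangent to the characteristic foliation $\ker\beta$ and to $\partial D$, so they are complete. Along $\Gamma$ we have $du(Y)=-1$. Hence each leaf meets $\Gamma$ at most once.

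Let $\Omega$ be the union of the leaves through the interior of $\Gamma$. Parametrize these leaves by a submersion $z\colon\Omega\to(0,1)$. On $\Omega$ we have $\beta=g\,dz$ with $g$ nowhere zero. Putting $y=-u/g$, we find
\[
u\,dx+\beta=g\,(dz-y\,dx),\qquad \omega=g^2\,dy\wedge dz,\qquad Z=-y\,\partial_y .
\]
So $y$ is strictly monotone on each leaf. It changes sign at $\Gamma$, and it takes every real value because $Z$ is complete. Thus $(y,z)$ identifies $\Omega$ with $\R\times(0,1)$.

Next we show that $\Omega$ is dense. The complement of the leaves meeting $\Gamma$ is compact, $Z$-invariant and disjoint from $\Gamma$. It therefore has finite area for the form $\omega/u^2=d(\beta/u)$. The time $s$ flow of $Z$ multiplies this form by $e^s$, so that area is zero.

After a small Legendrian isotopy, then, $\Lambda$ meets $D$ at two points of $\Omega$ with different $z$-coordinates. For small $\epsilon$, the set $(-\epsilon,\epsilon)\times\Omega$ is now a block. Pinching in it cuts $\Lambda$ along $D$.
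\end{proof}

A \emph{band} on a link is an embedded rectangle which meets the link in two opposite sides, in such a way that surgery along it respects orientations. The next lemma is the standard Legendrian ambient surgery \cite{DR}. It applies in $J$ and to tangles as well.

\begin{lemma}\label{lem:band}
Let $b$ be a band on a Legendrian link $\Lambda$, and let $O$ be a neighborhood of $b$. For all sufficiently large $t$, surgery along $b$ with $t$ extra left-handed full twists can be realized by a Legendrian isotopy followed by the inverse of a pinch, both supported in $O$. This raises $\tb$ by $1$.
\end{lemma}

\begin{proof}
Create a cusp near each end of $b$ by a first Reidemeister move. There are two versions of the move, and we choose them so that the two cusps have compatible orientations. Drag one cusp along a Legendrian approximation of the core of $b$ until it faces the other. Then replace the two cusps by parallel strands.

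This is surgery along a band with the same core as $b$, so the band differs from $b$ by some number of full twists. Each stabilization of the Legendrian core adds one left-handed full twist.
\end{proof}

\subsection{A fusion theorem}\label{sub:fusion}

Take a small ball which meets a band in a trivial segment and misses everything else. Replace this segment by a strip whose core is tied in a left-handed trefoil. We call the result a \emph{knotted band}. When there are several bands, their balls are disjoint.

\begin{theorem}\label{thm:fusion}
Let $K$ be obtained from a link $L$ by surgery along $\mu$ disjoint knotted bands. Then
\[
\TB(K)\le\TB(L)+\mu .
\]
Equality holds once each band has been given sufficiently many left-handed twists.
\end{theorem}

\begin{proof}
From the ball of the $j$th band, remove an open tube around the knotted strip. What remains is an exterior $E_j$ of the left-handed trefoil, disjoint from $K$. Its meridian bounds a cross-section $D_j$ of the tube, which meets $K$ in two points of opposite sign. Cutting $K$ along all the $D_j$ gives $L$.

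Let $\Lambda$ be any Legendrian representative of $K$. Carry the $E_j$ and $D_j$ along an ambient isotopy from $K$ to $\Lambda$. By Lemma~\ref{lem:torus}(2), we can extend $D_j$ by an annulus in $E_j$ so that its boundary is Legendrian with $\tb=-1$. The extended discs are disjoint. By Lemma~\ref{lem:block}, $\mu$ pinches turn $\Lambda$ into a Legendrian representative of $L$. Hence $\tb(\Lambda)-\mu\le\TB(L)$.

For the last assertion, apply Lemma~\ref{lem:band} to a representative of $L$ with maximal $\tb$.
\end{proof}

\subsection{Doubles}\label{sub:double}

Let $P\subset S^1\times D^2$ be a knot which meets some meridian disc transversally in two points of opposite sign. Write $P_f(K)$ for the smooth satellite with companion $K$ and framing $f$. We call $P$ a \emph{doubling pattern} if $P_0(U)$ and $P_1(U)$ have different HOMFLY polynomials. The use of uniform thickness to control satellites goes back to \cite{EH3,EV}.

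\begin{proposition}\label{prop:double}
For each doubling pattern $P$ there is a constant $C\ge1$ with the following property. Let $K$ be a knot which has the left-handed trefoil as a connected summand, and put $d=f-\TB(K)$.
\begin{enumerate}
\item If $d\ge0$, then $-2d-C\le\TB(P_f(K))\le\SL(P_f(K))\le-2d+C$.
\item If $f\ge-\TB(\overline K)$, then $|\alpha(P_f(K))-2d|\le C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H_j(v,w)$ be the HOMFLY polynomial of $P_j(U)$. The skein relation at a crossing in the twist region reads $v^{-1}H_j-vH_{j+1}=wH_\infty$, where $H_\infty$ does not depend on $j$. Hence
\[
H_j=H_0+(H_1-H_0)\,(1+v^{-2}+\dots+v^{-2(j-1)})\qquad(j\ge1).
\]
Since $H_1\ne H_0$, the lowest $v$-degree of $H_j$ is a constant minus $2j$ for all large $j$. The Morton--Franks--Williams inequality \cite{Mo,FW} says that $\SL+1$ is at most this degree. So there is a constant $C_1$ with
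\begin{equation}\label{eq:mfw}
\SL(P_j(U))\le C_1-2j\qquad\text{for all }j\ge-1 .
\end{equation}

The pattern bounds a Seifert surface in the solid torus. Therefore $\tb$ and $|r|$ of a Legendrian representative do not change when the solid torus is re-embedded by a contact map.

(1) Let $\Lambda$ be a Legendrian representative of $P_f(K)$, and let $N\supset\Lambda$ be the companion solid torus. The exterior of $N$ contains a trefoil exterior, whose meridian is isotopic there to a meridian of $N$. By Lemma~\ref{lem:torus}(2), we can enlarge $N$ by a collar so that $\partial N$ contains a Legendrian meridian with $\tb=-1$. By Lemma~\ref{lem:torus}(1), we may take $N$ to be a standard neighborhood of a representative of $K$, with some $\tb=t\le\TB(K)$.

Re-embed $N$ as a standard neighborhood of $U$. This takes $\Lambda$ to a representative of $P_{f-t-1}(U)$. Since $f-t-1\ge d-1$, the upper bound follows from \eqref{eq:mfw}.

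For the lower bound, fix a front for $P$ in $J$ which has just two strands over some $x$-interval. Insert $2d$ crossings between these strands. This adds $d$ right-handed full twists, and it lowers $\tb$ by $2d$. Now form the Legendrian satellite of a representative of $K$ with maximal $\tb$.

(2) By \eqref{eq:arc} we have $d>0$, so (1) applies. The mirror image of $P_f(K)$ is $\overline P_{-f}(\overline K)$. By hypothesis, $\overline K$ has a Legendrian representative with $\tb=-f$. Its satellite by a fixed front for $\overline P$ bounds $\TB(\overline P_{-f}(\overline K))$ below by a constant. Bennequin's inequality bounds it above by a constant. Apply \eqref{eq:arc}, and enlarge $C$.
\end{proof}

\section{Hamiltonian paths and the hardness theorems}\label{sec:hard}

We will attach to a plane graph $G$ a link of unknots, with five parallel components for each vertex and a ring for each edge. In a representative with large $\tb$, the vertices acquire a cyclic order. A ring can have $\tb=-1$ only if its edge joins neighbors in this order. So the rings with $\tb=-1$ trace a Hamiltonian path, provided there are enough of them. Theorem~\ref{thm:fusion} transfers this to a knot, and Proposition~\ref{prop:double} transfers it to the other problems.

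\subsection{The link of a plane graph}\label{sub:link}

Call a connected simple plane graph \emph{admissible} if all its vertices have degree at most $4$, and it has two vertices $s,t$ of degree $1$ on its unbounded face.

\begin{lemma}\label{lem:ham}
Deciding whether an admissible graph has a Hamiltonian path is NP-hard.
\end{lemma}

\begin{proof}
The Hamiltonian circuit problem is NP-complete for $3$-connected cubic planar graphs \cite{GJT}. Embed such a graph, and choose a vertex $w$, with neighbors $a,b,c$. Replace $w$ by a vertex $w'$ joined to $a,b$ and a vertex $w''$ joined to $b,c$. These two vertices lie on a common face, which we make the unbounded one. In that face, add leaves $s$ at $w'$ and $t$ at $w''$.

The new graph is admissible. Its Hamiltonian paths have the form $s,w',\dots,w'',t$. The middle part visits every old vertex except $w$, and runs from $a$ to $b$, from $a$ to $c$, or from $b$ to $c$. Such a path exists exactly when the old graph has a Hamiltonian circuit.
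\end{proof}

Let $G$ be admissible, with $n$ vertices and $m$ edges. Fix a model disc, with five \emph{marked points} in its interior and four disjoint \emph{ports}, which are arcs in its boundary. Thicken $G$ in $\R^2$. Each vertex $v$ becomes a copy $\Delta_v$ of the model disc, and each edge becomes a strip between two ports. For an edge $e=uv$, let $D_e$ be the union of $\Delta_u$, $\Delta_v$ and the strip of $e$, with corners rounded.

Embed $J$ smoothly as a neighborhood of $U$, with product framing $-1$. Choose distinct points $x_e\in S^1$, one for each edge. The link $L(G)\subset J\subset S^3$ consists of
\begin{itemize}
\item the $5n$ \emph{fibers} $S^1\times\{q\}$, where $q$ is a marked point, oriented alike;
\item the $m$ \emph{rings} $\{x_e\}\times\partial D_e$, oriented as boundaries.
\end{itemize}
Every component is an unknot. The fibers belong to a Hopf fibration, and any $p$ of them form a $(p,-p)$ torus link. For a Legendrian representative $\Lambda$, let $\sigma(\Lambda)$ be the sum of the Thurston--Bennequin numbers of its components. Put
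\[
\sigma_0=-5n-2m+(n-1).
\]

\begin{proposition}\label{prop:path}
If $L(G)$ has a Legendrian representative $\Lambda$ with $\sigma(\Lambda)\ge\sigma_0$, then $G$ has a Hamiltonian path.
\end{proposition}

\begin{proof}
Let $F$ be the set of edges whose rings have $\tb=-1$. Let $S$ be the set of vertices none of whose five fibers has $\tb=-1$. Every component has $\tb\le-1$, so $\sigma(\Lambda)\le-5n-5|S|-2m+|F|$. Therefore
\begin{equation}\label{eq:count}
|F|\ge n-1+5|S| .
\end{equation}

For each $v\notin S$, choose one of its fibers $V_v$ with $\tb=-1$. These fibers have a cyclic order. Suppose that $e=uv\in F$ and $u,v\notin S$. The solid torus $S^1\times D_e$ has $V_u$ and $V_v$ as cores, and the other chosen fibers are cores of its complement. The ring of $e$ is a meridian on its boundary. We carry this solid torus along the isotopy from $L(G)$ to $\Lambda$, and apply Lemma~\ref{lem:adjacent}. It shows that $u$ and $v$ are adjacent in the cyclic order.

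Since $G$ is simple, there are at most $n-|S|$ such edges. At most $4|S|$ other edges meet $S$. Thus $|F|\le n+3|S|$, and \eqref{eq:count} forces $S=\emptyset$.

Now all $n$ vertices are cyclically ordered, and at least $n-1$ of the $n$ adjacent pairs are edges of $G$. These edges contain a Hamiltonian path.
\end{proof}

For the converse we need to draw Legendrian rings.

\begin{lemma}\label{lem:ring}
Let $c$ be a simple closed curve in the $(y,z)$-plane which meets the $z$-axis transversally in $2k>0$ points. After a $C^0$-small isotopy fixing the axis, $c$ is the one-to-one projection of a Legendrian unknot in $(\R^3,\ker(dz-y\,dx))$ with $\tb\ge-k$.
\end{lemma}

\begin{proof}
Make $z$ constant on $c$ near each of the $2k$ points. Then $dz/y$ is a smooth form on $c$. Near one of these points, add to $z$ a bump function $\phi(y)$ supported in a short interval $0<y<\delta$. This changes $\int_c dz/y$ by $\pm\int\phi(y)y^{-2}\,dy$. That quantity takes every real value with $\sup|\phi|$ as small as we please. So we may assume that $\int_c dz/y=0$.

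Now $x=\int dz/y$ lifts $c$ to a Legendrian unknot. Its Seifert framing is $\partial_x$, because its projection is embedded. The vector $\partial_x$ lies in the contact plane only where $y=0$, which happens at $2k$ points. Hence $|\tb|\le k$.
\end{proof}

\subsection{The maximal Thurston--Bennequin number of a knot}\label{sub:knot}

\begin{theorem}\label{thm:tb}
From an admissible graph $G$ one can compute, in polynomial time, a diagram of a knot $K(G)$ and an integer $\tau$ with $|\tau|$ polynomially bounded, such that $\TB(K(G))\ge\tau$ if and only if $G$ has a Hamiltonian path. In particular, computing the maximal Thurston--Bennequin number of a knot is NP-hard.
\end{theorem}

\begin{proof}
\emph{The construction.} Let $D_e^+$ be a slight enlargement of $D_e$, and choose disjoint intervals $I_e\subset S^1$ around the points $x_e$. The cylinder $I_e\times D_e^+$ meets $L(G)$ in one ring and ten strands. Once a direction of $e$ is chosen, it is a copy of one of sixteen models, indexed by the two ports which $e$ uses.

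In each model, fix ten disjoint knotted bands, joining the ring to the ten strands. Give each band $t_0$ extra left-handed full twists. The constant $t_0$ will be chosen below, independently of $G$.

Since $G$ is connected, these bands connect all the components of $L(G)$. Keep $\mu=5n+m-1$ of them which form a spanning tree, and let $K(G)$ be the knot obtained by surgery along them. Let $\lambda$ be the sum of the pairwise linking numbers of $L(G)$, and put
\[
\tau=\sigma_0+2\lambda+\mu .
\]
The knot consists of one full twist on $5n$ strands, together with one tangle of bounded size for each edge. Starting from a straight-line drawing of $G$, we obtain a polygonal model, and hence a diagram, in polynomial time.

\emph{From the inequality to a path.} Suppose that $\TB(K(G))\ge\tau$. By Theorem~\ref{thm:fusion}, $\TB(L(G))\ge\sigma_0+2\lambda$. By \eqref{eq:tb} and Proposition~\ref{prop:path}, $G$ has a Hamiltonian path.

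\emph{From a path to the inequality.} Suppose that $G$ has a Hamiltonian path. It runs from $s$ to $t$. We turn it into a properly embedded line $\Gamma\subset\R^2$, as in the usual two-page book embedding of $G$ \cite{BK}. The line comes from infinity through the unbounded face, enters $\Delta_s$ at an unused port, follows the strips of the path, and leaves $\Delta_t$ at an unused port for infinity. In each $\Delta_v$ it passes through all five marked points. It does so along an arc chosen once and for all for each ordered pair of ports.

Apply an orientation-preserving diffeomorphism of $\R^2$ which takes $\Gamma$ to the oriented $z$-axis. This does not change the isotopy class of the link with its bands. The fibers are now Legendrian, with $\tb=-1$. The curve $\partial D_e$ meets the axis twice if $e$ is on the path, and four times otherwise.

We must realize the rings and bands with a value of $t_0$ which does not depend on $G$ or on the path. The \emph{type} of $e$ is the model of $D_e^+$, together with the subset $\Gamma\cap D_e^+$ and its ordering along $\Gamma$. Only finitely many types occur, over all graphs and paths. For each type, fix one disc $D^+$ in the $(y,z)$-plane which realizes it.

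By Lemma~\ref{lem:ring}, the ring in $\R\times D^+$ is isotopic, in the complement of the ten strands, to a Legendrian ring. It has $\tb\ge-1$ for an edge on the path, and $\tb\ge-2$ otherwise. Carry the ten bands along this isotopy. Choose $t_0$ so large that Lemma~\ref{lem:band} applies to all ten bands, in disjoint neighborhoods, for each of the finitely many types.

To put such a model in place, choose an increasing diffeomorphism $h$ of the $z$-axis which extends the identification of $\Gamma\cap D^+$ with $\Gamma\cap D_e^+$. For small $\epsilon>0$, the contact map
\[
(x,y,z)\longmapsto\bigl(x_e+\epsilon x,\ h'(z)\,y/\epsilon,\ h(z)\bigr)
\]
takes the model ring and its bands into $I_e\times\R^2$. It takes the ten strands along the correct fibers.

This map is the product of a map of the line and a map of the plane. The image of $D^+$ in the plane agrees with $D_e^+$ along the axis. Off the axis, each of the two consists of discs attached to one or two intervals of the axis, and corresponding discs lie in the same half-plane. So the two embeddings of $D^+$ are isotopic relative to the axis. All the marked points lie on the axis, so the Legendrian tangle which we have inserted has the required smooth type.

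Do this for every edge. Before the band surgeries, we have a representative of $L(G)$ with
\[
\sigma\ge-5n-(n-1)-2(m-n+1)=\sigma_0 .
\]
Each of the $\mu$ surgeries raises $\tb$ by $1$. Hence $\TB(K(G))\ge\tau$.
\end{proof}

\subsection{Quasipositivity, Lagrangian discs and the arc index}\label{sub:qp}

We first widen the gap in Theorem~\ref{thm:tb}. Let $K_M$ be the connected sum of $M$ copies of $K(G)$ and one left-handed trefoil. Put $f_M=M(\tau+1)-6$. By (C),
\begin{equation}\label{eq:gap}
\begin{aligned}
\TB(K_M)&\ge f_M &&\text{if $G$ has a Hamiltonian path,}\\
\TB(K_M)&\le f_M-M &&\text{if it does not.}
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:qp}
The following problems are NP-hard, the input being a knot diagram.
\begin{enumerate}
\item Decide whether a genus one knot is strongly quasipositive.
\item Decide whether a genus one ribbon knot is quasipositive.
\item Decide whether a genus one ribbon knot is fillable, or whether it has a Legendrian representative which bounds a Lagrangian disc.
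\end{enumerate}
\end{theorem}

\begin{proof}
Each of these properties implies $\SL\ge-1$. Indeed, a quasipositive braid on $p$ strands whose closure is a knot has exponent sum at least $p-1$. The boundary of a Lagrangian filling of genus $g$ has $\tb=2g-1$ \cite{Ch}.

Let $P$ be a doubling pattern, let $C$ be its constant in Proposition~\ref{prop:double}, and fix $M>2C$. A diagram of $P_{f_M}(K_M)$ can be drawn in polynomial time. If $G$ has no Hamiltonian path, then \eqref{eq:gap} and Proposition~\ref{prop:double}(1) give
\[
\SL(P_{f_M}(K_M))\le C-2M<-1 .
\]
So this knot has none of the properties. By \eqref{eq:gap}, it now suffices to find patterns for which $P_f(K)$ has the desired property whenever $f\le\TB(K)$.

For (1), take the Whitehead pattern $W$ with positive clasp. It is a doubling pattern, since $W_0(U)$ is the unknot and $W_1(U)$ is the figure-eight knot. Its satellites with nontrivial companions have genus one. Rudolph \cite{Ru2} proved that $W_f(K)$ is strongly quasipositive when $f\le\TB(K)$.

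For (2) and (3) we use a pattern of the kind studied by Cornwell, Ng and Sivek \cite{CNS}. For odd $k$, the $(3,-3,k)$ pretzel knot is obtained from a two-component unlink by surgery along one band, namely its third column. Let $R$ be this knot, viewed in the solid torus complementary to a small circle around that band. The unlink lies in a ball in this solid torus, and the genus one pretzel surface lies in the solid torus too. Hence every $R_f(K)$ is a ribbon knot of genus at most one. Its genus is exactly one, since its determinant is $9$.

For this pattern, $H_\infty$ is the polynomial of the unlink, and the skein relation becomes $H_1-1=v^{-2}(H_0-1)$. The determinant shows that $H_0\ne1$. So $R$ is a doubling pattern for every odd $k$.

Make the unlink a standard Legendrian unlink in a small ball in $J$. Fix $k$ so that Lemma~\ref{lem:band} applies to the band. If $f\le\TB(K)$, take a Legendrian representative of $K$ with $\tb=f$, and form its satellite by this Legendrian pattern. The result represents $R_f(K)$, and one pinch turns it into the standard Legendrian unlink. It therefore bounds an exact Lagrangian disc \cite{EHK}. Fillable knots are quasipositive \cite{HS}, so this proves both (2) and (3).
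\end{proof}

\begin{theorem}\label{thm:arc}
Given a knot diagram and an integer $k$, it is NP-hard to decide whether the arc index is at most $k$. Moreover, for each $0<\epsilon<1$, it is NP-hard to estimate either $\TB$ or $\alpha$ from a $c$-crossing knot diagram with additive error at most $c^{1-\epsilon}$.
\end{theorem}

\begin{proof}
Convert the diagram of the mirror image of $K(G)$ into a front. Taking connected sums gives a front for $\overline{K_M}$. Let $-f$ be its Thurston--Bennequin number, so that $f\ge-\TB(\overline{K_M})$. Let $C$ be the constant of the Whitehead pattern. By \eqref{eq:gap} and Proposition~\ref{prop:double}(2),
\begin{align*}
\alpha(W_f(K_M))&\le2(f-f_M)+C &&\text{if $G$ has a Hamiltonian path,}\\
\alpha(W_f(K_M))&\ge2(f-f_M)+2M-C &&\text{if it does not.}
\end{align*}
For $M>2C$, the two bounds differ by more than $M$. This proves the first assertion.

There is a polynomial $q$ such that our diagrams of $K_M$ and $W_f(K_M)$ have $c\le Mq(n)$ crossings. Take the least $M>2C$ with $M^\epsilon\ge4q(n)$. Then $M$ is polynomial in $n$, and $c^{1-\epsilon}\le M/4$. So an estimate of $\TB(K_M)$ or of $\alpha(W_f(K_M))$ with the stated error decides whether $G$ has a Hamiltonian path.
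\end{proof}

\noindent\textbf{Remark.} The reductions involve the absolute constants $t_0$ and $C$, and a fixed choice of the pattern $R$. We have proved that these exist, which is all that NP-hardness requires, but we have not computed them.

\subsection{Some questions that remain}

\begin{enumerate}
\item Are these problems in NP? For fixed $k$, deciding whether $\alpha(K)\le k$ is in NP, because only finitely many knots qualify and the recognition of each is in NP \cite{La2}. In our theorems $k$ is part of the input.
\item Our knots have essential tori, which we use to force the blocks to exist. Do the problems remain hard for hyperbolic knots?
\item Can the arc index be approximated within a constant factor in polynomial time? Theorem~\ref{thm:arc} concerns only additive errors.
\item Quasipositivity of a link reduces to quasipositivity of finitely many braids \cite{KR}. Our construction does not supply a candidate braid, since finding one amounts to finding the Hamiltonian path. Can it be adapted to give lower bounds for the problem in which a braid word is the input?
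\end{enumerate}

\end{document}
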